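# Symplectic cohomology with supports is local up to the Hofer–Zehnder capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a compact subset of a symplectic manifold $M$, and let $U$ be any open neighborhood of $K$. We prove that the symplectic cohomology of $M$ with support on $K$, with coefficients reduced modulo $T^\lambda$, depends only on $(U,K)$ whenever $\lambda$ is less than the relative Hofer–Zehnder capacity $c_{HZ}(U,K)$. No exactness, contact-type or isolation hypothesis is needed, and the constant is optimal in every dimension. For domains with contact-type boundary we deduce Groman's decomposition by Reeb orbits with an explicit optimal window, for arbitrary Reeb flows. The main tool is an asymptotically sharp crossing-energy inequality.

## 1. Introduction

Let $\Lambda_{\ge0}$ be the Novikov ring over $\mathbb Z$ and $\Lambda_{>0}$ its ideal of series with positive exponents. Put $\Lambda_{(0,\lambda]}=\Lambda_{>0}/T^\lambda\Lambda_{>0}$. We write $SH_M(K;\lambda)$ for the symplectic cohomology of $M$ with support on $K$ and coefficients in $\Lambda_{\ge0}/T^\lambda$. This is the group of a Novikov window of width $\lambda$ in [G1]. All ambient manifolds are as in §2.

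### Known results

1. Groman [G1, Theorem 2] treats domains with contact-type boundary whose closed Reeb orbits form isolated components. He finds $\hbar>0$ such that, for $\lambda\le\hbar$, the complex is graded by $H_1(\partial K)$ and filtered by action. Given a period cutoff and small enough $\lambda$, the group $H^*(K)$ and the local Floer cohomologies of the components below the cutoff, tensored with $\Lambda_{(0,\lambda]}$, split off. The constant $\hbar$ is not explicit and depends on auxiliary metrics.

2. For $K$ contained in a Liouville domain $D\subset M$, Groman [G2, Theorem A] constructs a lattice in the ambient complex whose reduction modulo $T^\hbar$ is intrinsic to $D$. This is compatible with restriction, product and BV operator. Again $\hbar$ is a small unspecified constant.

3. Groman and Varolgunes [GV] prove $SH_M(K;\lambda)\cong SH_U(K;\lambda)$ for all $\lambda$ when $U$ is itself geometrically of finite type. Apart from trivial cases this forces $U$ to have infinite volume. Their estimate refines a lemma of Usher [U] and Hein [H]. That lemma gives a positive, unspecified crossing energy, and so points to locality for some small $\lambda$.

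None of these results says how large the window is for an embedding of finite size.

### New results

The *relative Hofer–Zehnder capacity* $c_{HZ}(U,K)\in(0,\infty]$, due to Ginzburg and Gürel [GG], is the supremum of the numbers $b$ for which there is a smooth $f:U\to[0,b]$ such that:

- $f=0$ near $K$, and $f=b$ outside a compact subset of $U$;
- $X_f$ has no nonconstant periodic orbit of period at most $1$.

**Theorem A.** *Let the symplectic manifold $U$ be an open subset of both $M$ and $M'$. Let $K\subset U$ be compact and $0<\lambda<c_{HZ}(U,K)$. Then for all compact $K'\subset K$ there are isomorphisms of $\mathbb Z/2$-graded $\Lambda_{\ge0}$-modules*
$$\Phi:SH_M(K';\lambda)\xrightarrow{\ \cong\ }SH_{M'}(K';\lambda).$$
*They commute with restriction maps, the pair-of-pants product and the BV operator.*

Now let $K\subset M$ be a compact domain with contact-type boundary $(\Sigma,\alpha)$. Fix a collar $(r_-,r_+)\times\Sigma\subset M$, with $0\le r_-<1<r_+\le\infty$, on which $\omega=d(r\alpha)$ and which meets $K$ in $\{r\le1\}$. Let $\widehat K=K\cup([1,\infty)\times\Sigma)$ be the completion. For a free homotopy class $\eta$ of loops in $\Sigma$, let $P_\eta$ be the set of periods of closed Reeb orbits in that class. Let $\tau\in(0,\infty]$ be the least period of a closed Reeb orbit, and set
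$$\hbar=\tau\cdot\min\{r_+-1,\ 1-r_-\}.$$

**Theorem B.** *The following hold with no hypothesis on the Reeb flow.*

*(a) If $\lambda<(r_+-1)\tau$, then $SH_M(K;\lambda)\cong SH_{\widehat K}(K;\lambda)$. If also $r\alpha$ extends to a primitive of $\omega$ on $K$, then*
$$SH_M(K;\lambda)\cong\bigoplus_{a\in\mathbb R}SH^{[a-\lambda,a)}(K).$$
*The summands are the intrinsic action-window groups of the Liouville domain $K$, and $T^\mu$ acts by shifting the window.*

*(b) If $\lambda<\hbar$, then*
$$SH_M(K;\lambda)\cong Q\oplus\bigoplus_\eta V_\eta,\qquad V_\eta=\bigoplus_{a\in\mathbb R}V_{\eta,a}.$$
*Here $Q$ is the contribution of the constant orbits. The module $V_\eta$ is $\mathbb R$-graded, with $T^\mu$ of degree $\mu$, and up to isomorphism it depends only on $(\Sigma,\alpha,\eta,\lambda)$. Moreover:*

1. *$V_{\eta,a}=0$ if $P_\eta\cap[a-\lambda,a)=\emptyset$.*
2. *If $P_\eta\cap(p,p+\lambda)=\emptyset$, the parts of $V_\eta$ of degree $\le p+\lambda$ and of degree $>p+\lambda$ are complementary submodules.*
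3. *If $p\in P_\eta$ has distance at least $\lambda$ from $P_\eta\setminus\{p\}$, the part of degree in $(p,p+\lambda]$ is a direct summand isomorphic to $HF^{\rm loc}(\eta,p)\otimes\Lambda_{(0,\lambda]}$. Here $HF^{\rm loc}(\eta,p)$ is the local Floer cohomology of the orbits of class $\eta$ and period $p$.*
4. *If $\omega$ vanishes on $\pi_2(K)$, then $Q\cong H^*(K)\otimes\Lambda_{(0,\lambda]}$.*

Under the hypotheses of [G1], $HF^{\rm loc}(\eta,p)$ is the sum of Groman's groups $SH_{uw}(\gamma)$ over the components $\gamma$ of class $\eta$ and period $p$. So his Reeb summands split off in every window narrower than our $\hbar$ and no wider than the relevant period gaps.

The next corollary makes the window for torus fibrations explicit. In [G1, Theorem 5] the window is unspecified and the convex set must be small. Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, and let $h_P$ denote the support function of $P$.

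**Corollary C.** *Suppose $M$ contains $\mathbb T^n\times\Omega\subset T^*\mathbb T^n$ as an open subset, where $\Omega$ is bounded, open and convex. Let $P\subset\Omega$ be compact and convex, and let*
$$\lambda<\min_{m\in\mathbb Z^n\setminus0}\big(h_\Omega(m)-h_P(m)\big).$$
*Then $SH_M(K';\lambda)\cong SH_{T^*\mathbb T^n}(K';\lambda)$ for all compact $K'\subset\mathbb T^n\times P$, compatibly with restriction, product and BV operator.*

In §7 we show that the thresholds $c_{HZ}(U,K)$ and $\hbar$ are optimal.

### Method and scope

We stretch the almost complex structure along all the levels of a Hofer–Zehnder function at once. This degeneration is the one Fish and Hofer [FH] used to prove almost existence of periodic orbits. We take no limit of curves. Instead we bound the energy level by level, using the coarea formula. The critical points of $f$ are then handled by truncating each generator at its own exponent.

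We prove nothing about untruncated groups or about the endpoint $\lambda=c_{HZ}(U,K)$. When $K$ contains spheres of nonzero area, we do not enlarge the window in which [G1] identifies the constant-orbit summand with ordinary cohomology.

## 2. Conventions

As in [G1], ambient manifolds are semipositive. We allow three kinds:

- closed manifolds;
- manifolds with a convex cylindrical end, with Hamiltonians linear of non-spectral slope at infinity;
- manifolds geometrically of finite type, with Hamiltonians equal at infinity to a fixed profile plus a constant [G1, §2].

We use the standard Floer package for these classes [HS, V, GV, AGV]. Orbits of all free homotopy classes are included. Signs come from the canonical orientation lines, so the sign of a solution depends only on the data near its image.

We set $\iota_{X_H}\omega=dH$. Floer's equation for $u:\mathbb R\times S^1\to M$ is
$$\partial_\sigma u+J(\partial_tu-X_H)=0,$$
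with input $x_-$ at $\sigma=-\infty$ and output $x_+$ at $\sigma=+\infty$. For a homotopy with $\partial_\sigma H\ge0$, put $E(u)=\iint|\partial_\sigma u|^2$ and
$$E_{\rm top}(u)=\int u^*\omega+\int H_+(x_+)\,dt-\int H_-(x_-)\,dt=E(u)+\iint\partial_\sigma H\ \ge\ E(u).$$

Solutions are weighted by $T^{E_{\rm top}}$. Let $C(H)$ be the Floer complex over $\Lambda_{\ge0}/T^\lambda$. Then
$$SH_M(K;\lambda)=H^*\big(\varinjlim C(H_i)\big)$$
for any increasing sequence $H_i$ that is cofinal among the Hamiltonians negative on $K$.

The windows of [G1] use coefficients $\Lambda_{(0,\lambda]}$ instead. The direct limits agree, because any Hamiltonian negative on $K$ can be raised by a small constant $\mu$, and this acts by $T^\mu$.

## 3. The crossing inequality

Fix a smooth $f:M\to\mathbb R$. Let $X=X_f$, with flow $\varphi^a$. Let $I$ and $I^+$ be finite unions of compact intervals of positive length, with $I\subset\operatorname{int}I^+$. Put $S=f^{-1}(I)$ and $S^+=f^{-1}(I^+)$. Assume that $S^+$ is compact and that
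$$\varphi^a(p)\ne p\qquad\text{for }p\in S^+,\ 0<|a|\le1 .$$

In particular $X\neq0$ on $S^+$. Fix a background metric $|\cdot|_0$ with distance $d_0$. The quotient $d_0(p,\varphi^ap)/|a|$ extends continuously to $a=0$ with value $|X|_0$. Hence for some $\kappa>0$,
$$d_0(p,\varphi^ap)\ge\kappa|a|\qquad(p\in S^+,\ |a|\le1).\tag{1}$$

### Stretched almost complex structures

For an $\omega$-compatible $J$, define on $S^+$
$$Y=JX/|X|_J^2,\qquad\beta=\omega(\cdot,Y),\qquad\xi=\ker df\cap\ker\beta .$$
Then $df(Y)=\beta(X)=1$, and $\xi$ is $J$-invariant. Every vector splits $J$-orthogonally as
$$v=\beta(v)X+df(v)Y+v^\xi .$$

For $B>0$ and $0<\varepsilon\le1$, let $\mathcal J(B,\varepsilon)$ be the set of $J$ that satisfy, on $S^+$,
$$\varepsilon<|X|_J<2\varepsilon,\qquad\|\beta\|_{C^1}<B,\qquad|Y|_0<B,\qquad|v|_0<B|v|_J\ \text{ for }0\ne v\in\xi .$$
This set is $C^\infty$-open.

There is a $B$ for which it is nonempty for every $\varepsilon$. Indeed, start with any compatible structure. Keep its $Y$ and its restriction to $\xi$, and redefine $JX=(3\varepsilon/2)^2Y$ near $S^+$. This changes none of $Y$, $\beta$, $\xi$.

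Fix such a $B$. In the next two lemmas $J\in\mathcal J(B,\varepsilon)$, and all constants are independent of $\varepsilon$ and $J$.

**Lemma 1.** *For each $N$ there is $C_N$ with the following property. Let $x$ be a smooth loop in $f^{-1}(c)$, with $c\in I$. Put*
$$b=\oint_x\beta,\qquad L=\oint|\beta(\dot x)|,\qquad\ell=\oint|\dot x^\xi|_0 .$$
*If $L\le N$ and $|b|\le1$, then $|b|\le C_N\,\ell\,(L+\ell)$.*

*Proof.* Parametrize $x$ by $[0,1]$. Put $a(t)=\int_0^t\beta(\dot x)$ and $y(t)=\varphi^{-a(t)}x(t)$. Then $|a(t)|\le L\le N$ and $\dot y=d\varphi^{-a}(\dot x^\xi)$. So $y$ has length at most $C\ell$. Since $\beta(\dot x^\xi)=0$, we also have
$$|\beta(\dot y)|=\big|\big((\varphi^{-a})^*\beta-\beta\big)(\dot x^\xi)\big|\le CL\,|\dot x^\xi|_0 .$$

Now $y(0)=\varphi^b(y(1))$, so (1) gives $|b|\le C\ell$. Close up $y$ by this flow segment. We obtain a loop $z$ in $S$ of length at most $C\ell$, with $\oint_z\beta=\int_y\beta+b$.

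Every loop $z$ in $S$ satisfies $|\oint_z\beta|\le C\operatorname{length}(z)^2$. For short loops, apply Stokes to a small spanning disc in $S^+$. For the others, use the bound on $|\beta|_0$. Hence $|b|\le C\ell^2+CL\ell$. ∎

**Lemma 2.** *There is $\kappa_1>0$ such that, for $0<s\le1$ and every loop $x:S^1\to M$ that meets $S$ or lies in $S^+$,*
$$\int_{x^{-1}(S^+)}|\dot x-sX|_J^2\,dt\ge(\kappa_1\varepsilon s)^2 .$$

*Proof.* The orthogonal splitting gives $|v|_0\le C\varepsilon^{-1}|v|_J$ on $S^+$. By Cauchy–Schwarz it suffices to bound
$$\Delta=\int_{x^{-1}(S^+)}|\dot x-sX|_0\,dt$$
below by a constant times $s$.

Suppose $x$ meets $S$ and leaves $S^+$. Then along some arc in $S^+$ the function $f$ changes by at least $\operatorname{dist}(I,\mathbb R\setminus I^+)$. Since $df(X)=0$, this bounds $\Delta$ below by a positive constant.

Suppose $x$ lies in $S^+$. The path $\varphi^{-st}x(t)$ joins $x(0)$ to $\varphi^{-s}x(0)$ and has length at most $C\Delta$. By (1), $C\Delta\ge\kappa s$. ∎

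### The inequality

Given $\delta\in(0,1)$, call a Hamiltonian or homotopy $H_{\sigma,t}$ *adapted* if
$$X_{H_{\sigma,t}}=s(\sigma)X\ \text{ on }S^+,\qquad 0<s\le\delta,\qquad|s'|\le\delta s^2 .$$
No condition is imposed off $S^+$. A sufficiently slow linear interpolation between adapted Hamiltonians is adapted.

The 1-periodic orbits of an adapted Hamiltonian avoid $S^+$. So for each $c\in I$, each orbit lies entirely above or entirely below the level $f=c$.

For a finite-energy solution $u$ with limits $x_\pm$, let $D(u)$ be the set of $c\in I$ attained by $f\circ u$, excluding those for which $x_-$ lies below $c$ and $x_+$ lies above $c$. Bars denote Lebesgue measure.

**Theorem 3.** *For every $\theta\in(0,1)$ there is $\delta>0$ such that the following holds for all small $\varepsilon$. If $J\in\mathcal J(B,\varepsilon)$ and $H$ is adapted, then every such solution satisfies*
$$E(u)\ge\theta\,|D(u)| .$$

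*Proof.* Choose $\nu\in(0,1)$ with $(1-\nu)/(1+\nu)>\theta$. Put
$$R=\frac1{\nu\kappa_1^2},\qquad N=1+2\sqrt R,\qquad\delta=\frac{\nu}{2+8R}.$$
Write $g=f\circ u$ and $v=\partial_\sigma u$.

*Step 1: pointwise identities.* On $u^{-1}(S^+)$ we have $\partial_tu=Jv+sX$. Also $JX=|X|_J^2Y$ and $JY=-X/|X|_J^2$. Hence $g_\sigma=df(v)$ and $g_t=|X|_J^2\beta(v)$, which gives
$$|v|_J^2=\frac{|\nabla g|^2}{|X|_J^2}+|v^\xi|_J^2,\qquad u^*\beta-s\,dt=\frac{g_t\,d\sigma-g_\sigma\,dt}{|X|_J^2}.\tag{2}$$

For a regular value $c\in I$ of $g$, the set $g^{-1}(c)$ is a compact 1-manifold. Orient it as the boundary of $\{g\ge c\}$, and let $dl$ be arc length on the cylinder. Its unit tangent is $(g_t,-g_\sigma)/|\nabla g|$. So along it
$$u^*\beta-s\,dt=\frac{|\nabla g|}{|X|_J^2}\,dl>0 .\tag{3}$$

*Step 2: two integrals over the levels.* For regular $c\in I$ put
$$e(c)=\int_{g^{-1}(c)}\frac{|v|_J^2}{|\nabla g|}\,dl,\qquad\rho(c)=\varepsilon^2\int_{g^{-1}(c)}\frac{s^2}{|\nabla g|}\,dl .$$
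The coarea formula gives $\int_Ie\le E(u)$. It also gives $\int_I\rho\le\varepsilon^2\int s^2\,d\sigma$, where the last integral is over those $\sigma$ for which $u(\sigma,\cdot)$ meets $S$. By Lemma 2 this is at most $E(u)/\kappa_1^2$. Therefore
$$\int_I\big(e+\rho/R\big)\,dc\le(1+\nu)E(u).\tag{4}$$

By Sard's theorem it now suffices to prove that $e(c)+\rho(c)/R\ge1-\nu$ for every regular $c\in D(u)$. Suppose this fails at $c$. Then $e(c)<1-\nu$ and $\rho(c)<R$.

*Step 3: a level curve.* By Stokes,
$$\int_{g^{-1}(c)}dt=\mathbf 1[x_-\text{ is above }c]-\mathbf 1[x_+\text{ is above }c].$$
Since $c\in D(u)$, this number is nonnegative and $g^{-1}(c)$ is nonempty. So some component $\gamma$ has $j=\oint_\gamma dt\ge0$. As $\gamma$ is embedded, $j\in\{0,1\}$. Put
$$m=\oint_\gamma\frac{|\nabla g|}{|X|_J^2}\,dl,\qquad q=\oint_\gamma s\,dl .$$

By (2), $0<m<1-\nu$ and $\oint_\gamma|v^\xi|_J^2/|\nabla g|\,dl<1$. Moreover $\oint_\gamma|\nabla g|\,dl\le4\varepsilon^2m$. Cauchy–Schwarz now gives
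$$\oint_\gamma|v^\xi|_J\,dl\le2\varepsilon\sqrt m,\qquad q\le2\sqrt{Rm}.$$

Consider the loop $x=u\circ\gamma$ in $f^{-1}(c)$, with $\gamma$ parametrized by arc length. We have $|\dot x^\xi|_J=|v^\xi|_J$. Using (3), and in the notation of Lemma 1,
$$\ell\le2B\varepsilon\sqrt m,\qquad L\le m+q\le N\sqrt m,\qquad b=m+\oint_\gamma s\,dt .\tag{5}$$

*Step 4: contradiction.* Let $s_0=\min_\gamma s$. Since $|s'|/s\le\delta s$, we have $\log(s/s_0)\le\delta q$ on $\gamma$. Thus $0\le s-s_0\le s\log(s/s_0)\le\delta qs$, and
$$\Big|\oint_\gamma s\,dt-s_0j\Big|\le\delta q^2\le4R\delta m .$$

Since $0\le s_0j\le\delta$ and $\delta+4R\delta=\nu/2$, we get $m/2\le b\le1$. Lemma 1 and (5) give
$$\frac m2\le b\le 2C_NB\varepsilon\,(N+2B\varepsilon)\,m .$$
As $m>0$, this is false once $\varepsilon$ is small in terms of $C_N$, $B$ and $N$. ∎

Define the continuous function
$$w(p)=\theta\,\big|I\cap(-\infty,f(p)]\big| .$$
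It is constant on each 1-periodic orbit of an adapted Hamiltonian.

Let $p$ be in the closure of the image of $u$. Every level in $I$ lying above $x_+$ and below $p$ belongs to $D(u)$. So does every level in $I$ lying above $p$ and below $x_-$. Theorem 3 therefore gives
$$E(u)\ge w(p)-w(x_+),\tag{6}$$
$$E(u)\ge w(x_-)-w(p).\tag{7}$$

### The pair of pants

Let $\Pi$ be a pair of pants with a conformal metric that is standard on its cylindrical ends. Fix a closed 1-form $\mathfrak a$ equal to $dt$ on the two inputs and to $2\,dt$ on the output.

**Lemma 4.** *After decreasing $\varepsilon$, the following holds. Let $u:\Pi\to M$ be a finite-energy solution of $(du-X_{H_z}\otimes\mathfrak a)^{0,1}=0$ with output $x_+$. Assume $X_{H_z}=sX$ on $S^+$ for a constant $0<s\le\delta/2$. Then (6) holds for every $p\notin S$ in the closure of the image of $u$.*

*Proof.* On $u^{-1}(S^+)$ the form $du-sX\otimes\mathfrak a$ is complex linear. Let $v$ be its value on a unit vector. Then (2) and (3) hold in oriented orthonormal frames, with $s\mathfrak a$ in place of $s\,dt$.

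Replace $s$ by $s|\mathfrak a|$ in the definitions of $\rho$ and $q$. Lemma 2 applies on the three ends, and the compact part of $\Pi$ has finite area. So (4) holds with an extra term $C\varepsilon^2$ on the right.

Let $D$ be the set of levels in $I$ above $x_+$ and below $p$. For regular $c\in D$, the integral of $\mathfrak a$ over $g^{-1}(c)$ is the number of inputs above $c$. So some component $\gamma$ has $\oint_\gamma\mathfrak a\in\{0,1,2\}$. For it, $m\le b\le m+\delta$, and Steps 3 and 4 apply. We obtain
$$(1-\nu)|D|\le(1+\nu)E(u)+C\varepsilon^2 .$$

Since $p\notin S$, the set $D$ is a union of components of $I$. So $|D|$ is either zero or bounded below by a fixed positive number. The strict inequality $(1-\nu)/(1+\nu)>\theta$ absorbs the error term for small $\varepsilon$. ∎

### Transversality

As in [HS], we use one time-independent $J$, generic for holomorphic spheres. We can choose it in the open set $\mathcal J(B,\varepsilon)$. The remaining transversality, including general position with respect to spheres, is obtained by perturbing Hamiltonians. By the usual unique continuation argument [FHS, HS], it is enough that each solution enter the region where perturbations are allowed.

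We perturb only off $S^+$, which preserves adaptedness. Floer cylinders enter this region near their ends. For homotopies, only solutions with $E_{\rm top}<\lambda$ matter. By Lemma 2, such a solution cannot remain in $S^+$ over a long $\sigma$-interval. We make the homotopy strictly increasing on a longer interval and perturb there. The same applies to compact families of homotopies, and to an end of $\Pi$.

## 4. Proof of Theorem A

**Choices.** Take $f:U\to[0,b]$ as in the definition of $c_{HZ}$, with $b>\lambda$. Extend it by the constant $b$ to $M$ and to $M'$.

Its critical values form a compact set of measure zero. So we can choose $I\subset\operatorname{int}I^+$, with $I^+\subset(0,b)$ consisting of regular values and $|I|>\lambda$. The hypotheses of §3 then hold. Take $\theta=\lambda/|I|$, and take $\delta$ and $\varepsilon$ from Theorem 3 and Lemma 4.

Let $W=\{f\le\max I^+\}$, a compact domain in $U$. Then $0\le w\le\lambda$, with $w=0$ on $\{f=0\}$ and $w=\lambda$ on $\{f\ge\max I\}$.

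Call data on $M$ and on $M'$ *matched* if they agree on $W$. Matched pairs form a Baire space, and its projections to the data on $M$ and on $M'$ are open. So a generic matched pair is regular on both sides. Fix generic matched $J,J'\in\mathcal J(B,\varepsilon)$.

**A local quotient.** For adapted $H$, let $Z(H)\subset C(H)$ be the submodule generated by the elements $T^{\lambda-w(x)}x$, where $x$ runs over the 1-periodic orbits.

Applying (6) with $p$ on $x_-$ gives $E_{\rm top}(u)\ge w(x_-)-w(x_+)$. So $Z(H)$ is a subcomplex, and adapted monotone continuation maps preserve these subcomplexes. Let
$$\pi:C(H)\to\bar C(H)=C(H)/Z(H)=\bigoplus_x\big(\Lambda_{\ge0}/T^{\lambda-w(x)}\big)\,x .$$

Only orbits with $w(x)<\lambda$ contribute to $\bar C(H)$, and they lie in $\operatorname{int}W$. A solution that leaves $\operatorname{int}W$ passes through a point where $w=\lambda$. By (6) it has $E_{\rm top}\ge\lambda-w(x_+)$, so it contributes zero in the quotient. Therefore
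$$\bar C(H)=\bar C(H')\quad\text{for matched adapted }H,H',$$
and matched adapted homotopies induce the same maps on these quotients.

**The quotient has the same limit.** Let $K'\subset K$ be compact. Since $f$ vanishes near $K$, there are matched increasing cofinal sequences for $K'$, on $M$ and on $M'$, of the form
$$H_i=\tfrac\delta2f+F_i .$$
Here $F_i$ is constant on $W\cap\{f>0\}$, and $F_{i+1}-F_i\ge\lambda+1$ on $\{f>0\}$. To construct them, let $F_i$ rise to a large constant inside $\operatorname{int}\{f=0\}$, and add the required terms at infinity.

Use the homotopies $(1-\chi(\sigma))H_i+\chi(\sigma)H_{i+1}$, with $\chi$ increasing from $0$ to $1$. After small regularizing perturbations, all these data are adapted, and $\partial_\sigma H\ge\lambda\chi'$ on $\{f>0\}$.

We claim that the continuation map $C(H_i)\to C(H_{i+1})$ annihilates $Z(H_i)$. Let $u$ be a solution with input $x$.

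- If $u$ meets $\{f=0\}$, then $E_{\rm top}(u)\ge w(x)$ by (7).
- Otherwise $E_{\rm top}(u)\ge\iint\partial_\sigma H\ge\lambda$.

In both cases $T^{\lambda-w(x)}T^{E_{\rm top}(u)}=0$ modulo $T^\lambda$. This proves the claim, and the same argument applies on $M'$. Direct limits are exact, so we obtain isomorphisms of chain complexes
$$\varinjlim C(H_i)\cong\varinjlim\bar C(H_i)=\varinjlim\bar C(H_i')\cong\varinjlim C(H_i').$$
Let $\Phi$ be the induced isomorphism on cohomology.

**Compatibility.** Let $H,H'$ be any matched adapted pair that is negative on $K'$. Call cycles $z\in C(H)$ and $z'\in C(H')$ *matched* if $\pi z=\pi z'$.

Matched adapted continuation maps take matched cycles to matched cycles. Continuing to $(H_i,H_i')$ for large $i$ shows that matched cycles satisfy $\Phi[z]=[z']$. Conversely, by construction, any class and its image under $\Phi$ are represented by matched cycles at some stage $i$. So it suffices to check that each operation preserves matched cycles.

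A restriction map is induced by continuation into the cofinal sequence of the smaller set. This can be done by matched adapted homotopies.

The BV operator counts solutions for a circle of monotone homotopies from $H_i$ to the rotations in $t$ of some $H_j$. These can be taken matched and adapted, because the data are autonomous on $S^+$. So (6) applies exactly as above.

For the product, use matched monotone data on $\Pi$ as in Lemma 4, with $s=\delta/2$. The inputs are $H_i$, and the output is a perturbation of $2H_j$ for large $j$. Lemma 4 with $p$ on an input orbit shows that the product descends to the quotients $\bar C$. Lemma 4 with $p\notin\operatorname{int}W$ shows that only solutions in $\operatorname{int}W$ contribute there. So products of matched cycles are matched. ∎

## 5. Proof of Theorem B

On the collar, $X_{h(r)}$ is $-h'(r)$ times the Reeb field, and we orient Reeb orbits accordingly. The action of a loop is
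$$\mathcal A(x)=-\int x^*(r\alpha)-\int H(x)\,dt .$$
It equals $rh'-h$ on a 1-periodic orbit of $h(r)$.

### Part (a)

Let $U$ be the union of $K$ and the collar. Functions $f=\chi(r)$ with $0\le\chi'<\tau$ and $\chi'$ compactly supported in $(1,r_+)$ show that
$$c_{HZ}(U,K)\ge(r_+-1)\tau .$$
The set $U$ is also open in $\widehat K$, which is semipositive because it deformation retracts to $K$. Theorem A gives the first assertion.

In the Liouville case, every solution in $\widehat K$ satisfies $E_{\rm top}=\mathcal A(x_-)-\mathcal A(x_+)$. Hence
$$\deg(T^\mu x)=\mathcal A(x)+\mu\qquad(0\le\mu<\lambda)\tag{8}$$
is a grading preserved by differentials and continuation maps. The part of degree $a$ is the unweighted Floer complex of the orbits with action in $(a-\lambda,a]$. The direct limit of its cohomology is, by definition, $SH^{[a-\lambda,a)}(K)$. The endpoints switch because actions approach periods from above, as in (9) below.

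### Part (b)

By (a) we may work in $\widehat K$.

**Data.** Choose $k<\tau$ and $r_-<r_0<r_1<r_2<r_3<1$ with $k(r_2-r_1)>\lambda$. Let $f$ be a Morse function equal to $k(r-1)$ on $\{r\ge r_0\}$ and less than $k(r_0-1)$ elsewhere. Apply §3 with
$$S=\{r_1\le r\le r_2\},\qquad S^+=\{r_0\le r\le r_3\},\qquad\theta=\frac{\lambda}{k(r_2-r_1)} .$$

Choose $J$ with $Y=\partial_r/k$ on $S^+$, so that $\beta=-\alpha/k$ there. No nonconstant holomorphic sphere lies in the exact region $\{r>r_-\}$. So $J$ can be made generic without changing it on that region.

Let $H_i=s_if-d_i$ on $K$, and $H_i=h_i(r)$ on $\{r\ge1\}$. Here $h_i''>0$ on $(1,1+e_i)$, and $h_i$ has a constant non-spectral slope $\mu_i$ beyond $1+e_i$. Let $s_i,d_i,e_i\downarrow0$ and $\mu_i\uparrow\infty$. Take $s_1\le\delta$ small, and $ks_1+d_1<\tau$. If $e_i$ decreases fast enough, the sequence is increasing and cofinal.

There are two types of orbits. The *interior* orbits are the critical points of $f$. The *Reeb* orbits lie in $\{1<r<1+e_i\}$. A Reeb orbit of period $p$ has action
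$$\max_r\,(rp-h_i(r))\in[\,p+d_i,\ (1+e_i)p+d_i\,].$$
After a small perturbation, each Reeb generator $x$ of class $\eta$ therefore satisfies
$$p<\mathcal A(x)<(1+e_i)p+2d_i\quad\text{for some }p\in P_\eta .\tag{9}$$

We connect the $H_i$ by slow linear homotopies, which are adapted. Write $C(H_i)=C_0\oplus C_+$ for the spans of the two types of generators.

**The splitting.** We have $w=0$ on interior orbits and $w=\lambda$ on Reeb orbits. By (7), a solution with Reeb input and energy less than $\lambda$ stays in $\{r>r_1\}$. So $C_+$ is preserved by differentials and continuation maps.

To see that $C_0$ is preserved, we use the integrated maximum principle of [AS]. Suppose $u$ has an interior input and a Reeb output. Let $\bar r\in(r_1,r_2)$ be a regular value of $r\circ u$, and put $G=u^{-1}\{r\ge\bar r\}$.

On $S^+$ we have $H=skr-\zeta$, where $\zeta(\sigma)=ks(\sigma)+d(\sigma)$ is nonincreasing and less than $\tau$. By (3), along $\partial G$,
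$$u^*(r\alpha)+H\,dt=-k\bar r\,(u^*\beta-s\,dt)-\zeta\,dt\le-\zeta\,dt .$$
Applying Stokes twice gives
$$0\le\iint_G\big(|\partial_\sigma u|^2+\partial_\sigma H\big)\le-\mathcal A(x_+)-\oint_{\partial G}\zeta\,dt,$$
$$-\oint_{\partial G}\zeta\,dt=\zeta(+\infty)-\iint_G\zeta'\le\zeta(-\infty)<\tau .$$
So $\mathcal A(x_+)<\tau$, contradicting (9).

Thus the direct system splits. Let $Q$ be the direct limit of $H^*(C_0)$.

**The grading.** All solutions counted in $C_+$ lie in $(r_1,\infty)\times\Sigma$. They preserve the free homotopy class in $\Sigma$ and satisfy $E_{\rm top}=\mathcal A(x_-)-\mathcal A(x_+)$. So $C_+$ is graded by $\eta$ and by (8). Passing to the direct limit in cohomology defines $V_{\eta,a}$.

Suppose two domains have the same $(\Sigma,\alpha)$ and both satisfy $\lambda<\hbar$. Then we can use identical data on $\{r\ge r_0\}$, and we obtain the same $V_\eta$.

**Assertion 1.** Generators contributing in degree $a$ have action in $(a-\lambda,a]$. The set $P_\eta$ is closed. If it misses $[a-\lambda,a)$, then by (9) there are no such generators of class $\eta$ for large $i$.

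**Assertion 2.** The part of degree $>p+\lambda$ is clearly a submodule. Take a class of degree $a\le p+\lambda$. At every late stage it is represented using orbits of period less than $p+\lambda$, hence of period at most $p$.

If $a+\mu>p+\lambda$, then (9) gives $a+\mu-\mathcal A(x)\ge\lambda$ for all these orbits once $i$ is large. So $T^\mu$ kills the class. Hence the part of degree $\le p+\lambda$ is a submodule too.

**Assertion 3.** Assertion 2, applied at $p-\lambda$ and at $p$, shows that the indicated part is a direct summand. To identify it we use the standard properties of local Floer cohomology ([P], [McL, §2], [G1, §3]):

> Let $\Gamma$ be a compact set of 1-periodic orbits of equal action, isolated from all other 1-periodic orbits. For a small perturbation, the Floer cylinders of sufficiently small energy between orbits near $\Gamma$ stay near $\Gamma$. Their unweighted count defines local Floer cohomology. In a smooth uniformly isolated family, the low-energy continuation cylinders between nearby members also stay near $\Gamma$, and they induce isomorphisms.

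Fix $a\in(p,p+\lambda]$. By (9), for large $i$ the generators of class $\eta$ in degree $a$ are exactly those arising from the orbits of period $p$. The energies of cylinders between them are action differences, which are as small as we like when the perturbation is small. For each $i$, only finitely many pairs $(\eta,p)$ need be considered. So the complex of degree $a$ is the local Floer complex. Multiplication by $T^\mu$ identifies these complexes for different $a\in(p,p+\lambda]$.

The linear interpolation from $H_i$ to $H_{i+1}$ consists of Hamiltonians of the same convex form. Along it, the orbits of class $\eta$ and period $p$ form a uniformly isolated family satisfying (9).

Subdivide the interpolation finely at non-spectral slopes. On cohomology, the continuation map is the composite of the short continuation maps. Each of these respects the splitting and the grading. In class $\eta$ and degree $a$ it counts cylinders of small energy, so it is an isomorphism. The direct limit is therefore $HF^{\rm loc}(\eta,p)\otimes\Lambda_{(0,\lambda]}$.

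**Assertion 4.** Let $G_i$ be an increasing sequence of the same form as $H_i$ and equal to it on $K$, but with one fixed slope in $(ks_1,\tau)$ at infinity. By (6), solutions of energy less than $\lambda$ between interior orbits do not reach $\{r=r_2\}$. So the direct system $C_0$ equals the direct system $C(G_i)$.

If $\omega|_{\pi_2(K)}=0$, this system is graded by (8), with $\mathcal A(x)=-G_i(x)$. These actions are positive and tend to $0$. For $0<a\le\lambda$ and large $i$, the part of degree $a$ is thus the whole unweighted Floer complex of $G_i$. For other $a$ it is eventually zero.

Since the slope is below $\tau$, this complex computes $H^*(K)$, and the continuation maps induce isomorphisms. Hence $Q\cong H^*(K)\otimes\Lambda_{(0,\lambda]}$. ∎

## 6. Proof of Corollary C

Let $d$ be the minimum in the statement, and fix $\nu\in(0,1)$. We have $h_\Omega(m)-h_P(m)\ge c|m|$ for some $c>0$. So there are smooth strongly convex bodies $P_0$ and $P_1$, with $P\subset\operatorname{int}P_0$ and $P_1\subset\Omega$, whose support functions satisfy
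$$h_1-h_0\ge(1-\nu)(h_\Omega-h_P).$$

The boundaries of $(1-y)P_0+yP_1$, for $y\in[0,1]$, foliate $P_1\setminus\operatorname{int}P_0$. They define a smooth function $y$ there. For every $m$ we have
$$\langle m,p\rangle\le(1-y(p))\,h_0(m)+y(p)\,h_1(m),$$
with equality where $m$ is an outer normal. Differentiating at such a point gives $dy=m/(h_1(m)-h_0(m))$.

So the periods of the Hamiltonian $y$ are the numbers $h_1(m)-h_0(m)$ with $m\in\mathbb Z^n\setminus0$. They are all at least $(1-\nu)d$. Take $f=\chi(y)$, where $0\le\chi'<(1-\nu)d$ and $\chi'$ is compactly supported in $(0,1)$. Letting $\nu\to0$ gives
$$c_{HZ}(\mathbb T^n\times\Omega,\ \mathbb T^n\times P)\ge d .$$
Now apply Theorem A. ∎

## 7. Optimality

In this section we tensor with $\mathbb Q$. Call a module *standard* if it is a direct sum of copies of $\Lambda_{(0,\lambda]}$. Let $0<\mu<\lambda$. In a standard module, every element killed by $T^\mu$ is divisible by $T^{\lambda-\mu}$. So a module with a direct summand $\Lambda_{(0,\mu]}$ is not standard.

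Let $K$ be a disc of area $\Delta$ in the sphere of area $1$. Then $\tau=\Delta$, $r_-=0$ and $r_+=1/\Delta$. So $\hbar=\min\{\Delta,1-\Delta\}$.

Dickstein and Ganor [DG, Theorem 1.1] computed the untruncated group $SH_{S^2}(K)$. It is concentrated in even degree. It is a countably infinite sum of copies of $\Lambda_{(0,\hbar]}$, together with two copies of $\Lambda_{>0}$ when $\Delta\ge1/2$.

The underlying complex is torsion-free. So the even and odd parts of $SH_{S^2}(K;\lambda)$ are the cokernel and the kernel of $T^\lambda$ on this group. For every $\lambda>\hbar$, the module $SH_{S^2}(K;\lambda)$ thus has a summand $\Lambda_{(0,\hbar]}$ and is not standard.

**Theorem B(b) is optimal.** Each class $\eta$ carries at most one period, and $\pi_2(K)=0$. So the conclusion of Theorem B(b) would make $SH_{S^2}(K;\lambda)$ standard. It therefore fails for every $\lambda>\hbar$. Taking $\Delta<1/2$ and $\Delta>1/2$ shows that neither term in the formula for $\hbar$ can be increased.

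**Theorem A is optimal.** Take $\Delta>1/2$. Let $U$ be the sphere minus a point outside $K$, viewed also as an open disc in $\mathbb C$. Then $c_{HZ}(U,K)\ge1-\Delta$.

For $1-\Delta<\lambda<\Delta$, the module $SH_{\mathbb C}(K;\lambda)$ is standard by Theorem B(b), while $SH_{S^2}(K;\lambda)$ is not. Theorem A then forces $c_{HZ}(U,K)=1-\Delta$. So locality fails immediately above the capacity, even for abstract modules.

For dimension $2n$, multiply $K$, $U$ and both ambient manifolds by a symplectic torus $\mathbb T^{2n-2}$. The lower bound on the capacity persists, and $\hbar$ is unchanged. Use split Floer data, with a small perfect Morse function on the torus. The truncated groups are then tensored with $H^*(\mathbb T^{2n-2})$, and both arguments apply unchanged.
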